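# The surgery HQFT from the classical Reshetikhin–Turaev functor

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be any group, $\Bbbk$ any commutative ring, and $\mathcal C$ a $G$-modular category over $\Bbbk$ with rank $\mathcal D$ and Gauss sums $\Delta_\pm$. The action of $G$ need not be strict. Put $\kappa=\Delta_+/\mathcal D=\mathcal D/\Delta_-$. We give new proofs of the following results of Turaev and Virelizier [TV, Theorem 13.1 and §13.3].

**Theorem A.** Let $M$ be a closed connected oriented 3-manifold with a principal $G$-bundle, obtained by surgery on a framed link $L\subset S^3$ of signature $\sigma(L)$. Let $F(L_\omega)$ be the value of $L$ with the Kirby colour (§4). Then
$$\tau_{\mathcal C}(M)=\kappa^{-\sigma(L)}\,\mathcal D^{-\#L-1}\,F(L_\omega)$$
is a homeomorphism invariant of $M$ with its bundle.

**Theorem B.** The invariant $\tau_{\mathcal C}$ extends to an HQFT with target $K(G,1)$. That is, it extends to a symmetric monoidal projective functor $V$ from $G$-cobordisms to free $\Bbbk$-modules of finite rank. Composition is preserved up to a power of $\kappa$ whose exponent depends only on the underlying cobordisms.

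**Previous proofs.** Turaev [Tu00] proved these theorems for strict actions by building a $G$-version of the Reshetikhin–Turaev functor. The general proof in [TV] builds that functor again. It assigns objects and coherent isomorphisms to all paths from a base point to the graph, and checks thirteen coloured Reidemeister moves, both algebraically and topologically. Further arguments treat conjugation and closed components. For Theorem B, [TV] refers to the method of the strict case.

The shortest other route I know is to strictify $\mathcal C$ and then use Turaev's theory. Strictification is due to Müger for finite groups and to Galindo [Ga] in general, the ribbon case being Remark 5.7 there. This route still requires constructing the $G$-version of the functor.

**What is new.** We show that the ordinary functor suffices, by two observations.

1. For any $G$, equivariant families of objects of $\mathcal C$, with *relations* as morphisms, form an ordinary ribbon category (§3).
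2. Its invariant sees all bundles at once. Attaching a few open strands coloured by the unit object isolates a single bundle (§4).

These two steps replace §§4–11 of [TV]. We check no Reidemeister move or Yang–Baxter equation, and we do not strictify the action. Theorem A then follows from the usual handle-slide computation (§5). Theorem B is proved in §6.

**Credit.** The category in §3 combines two known constructions. One is equivariantization for finite groups, due to Kirillov and Müger (see [HPRW, §2]). The other is Hasegawa's ribbon category of relations between the crossed $G$-sets of Freyd and Yetter [Ha]. The open strands play the role of Wilson lines in gauge theory. The sliding and cutting arguments adapt standard arguments for $G=1$; compare [Tu94, BHMV].

## 2. Definitions and quoted results

We use the definitions of [TV]. The category $\mathcal C$ is $\Bbbk$-linear, pivotal and $G$-graded. We suppress associators and use only homogeneous objects $X$, of degree $|X|\in G$.

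There are linear strong monoidal equivalences $\varphi_h$ taking degree $\alpha$ to $h^{-1}\alpha h$, with structure maps $(\varphi_h)_2$ and $(\varphi_h)_0$. They come with associative and unital monoidal isomorphisms
$$\varphi_2(k,h):\varphi_k\varphi_h\to\varphi_{hk},\qquad \varphi_0:\mathrm{id}\to\varphi_1 .$$
Each $\varphi_h$ is pivotal: one natural isomorphism $\varphi_h^1(X):\varphi_h(X^*)\to(\varphi_hX)^*$ respects both dualities.

The $G$-braiding is a natural isomorphism $\tau_{X,Y}:X\otimes Y\to Y\otimes\varphi_{|Y|}X$. Its twist is
$$\theta_X=(\mathrm{ev}_X\otimes1)(1\otimes\tau_{X,X})(\widetilde{\mathrm{coev}}_X\otimes 1).$$
For $X,Y,Y'$ of degrees $\alpha,\beta,\gamma$, put $\beta'=h^{-1}\beta h$ and $w=\varphi_0^{-1}\varphi_2(\alpha^{-1},\alpha)_X$. The $G$-ribbon axioms are:

- (B1) $\tau_{X,Y\otimes Y'}=(1\otimes1\otimes\varphi_2(\gamma,\beta))(1\otimes\tau_{\varphi_\beta X,Y'})(\tau_{X,Y}\otimes1)$.
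- (B2) $\tau_{X\otimes Y,Y'}=(1\otimes(\varphi_\gamma)_2)(\tau_{X,Y'}\otimes1)(1\otimes\tau_{Y,Y'})$.
- (B3) $(\varphi_h)_2^{-1}\varphi_h(\tau_{X,Y})(\varphi_h)_2=(1\otimes\varphi_2(h,\beta)^{-1}\varphi_2(\beta',h))\,\tau_{\varphi_hX,\varphi_hY}$.
- (B4) $\theta_X^*=(w^{-1})^*\,\varphi^1_{\alpha^{-1}}(\varphi_\alpha X)\,\theta_{(\varphi_\alpha X)^*}$.

The category is *$G$-modular* if, in addition, the following hold.

- Every object is a finite direct sum of simple objects, meaning objects with endomorphism ring $\Bbbk$. The unit $\mathbf 1$ is simple, and there are no nonzero maps between non-isomorphic simples.
- Each degree $\alpha$ has a finite nonempty representative set $I_\alpha$ of simples. We take $\mathbf 1\in I_1$.
- The neutral component $\mathcal C_1$, with braiding $(1\otimes\varphi_0^{-1})\tau$, has an invertible $S$-matrix.

Write $d_i$ for the dimension of $i$, and $\nu_i$ for the twist scalar of $i\in I_1$. Then $\Delta_\pm=\sum_{I_1}\nu_i^{\pm1}d_i^2$, and $\mathcal D$ is a chosen square root of $\sum_{I_1}d_i^2$.

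We quote three classical results, none of which involves $G$.

**(RT)** [RT; Tu94, I.2.5]. Take a ribbon category, that is, a braided pivotal category with self-dual twist. The evaluation of a diagram of a coloured ribbon graph in $\mathbb R^2\times[0,1]$ depends only on the isotopy class of the graph. No linear structure is required.

**(K)** (Lickorish, Wallace, Kirby [Ki]; see [CGP, §5.1] for this form, which [TV] also uses.) Every closed connected oriented 3-manifold is the result $M_L$ of surgery on a framed link $L$. Every orientation-preserving homeomorphism $M_L\to M_{L'}$ is isotopic to a composite of those induced by link isotopies, handle slides, and adding or deleting split $\pm1$-framed unknots.

**(M)** [Tu94, II.2.4]. In the modular category $\mathcal C_1$, we have $\Delta_+\Delta_-=\mathcal D^2$, and this element is invertible.

## 3. A ribbon category of relations

A *family* $A$ consists of a right $G$-set of indices $s$, objects $A_s$ with $|A_{sh}|=h^{-1}|A_s|h$, and isomorphisms $u_{s,h}:\varphi_hA_s\to A_{sh}$ satisfying
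$$u_{s,hk}\,\varphi_2(k,h)=u_{sh,k}\,\varphi_k(u_{s,h}),\qquad u_{s,1}=\varphi_0^{-1}.\tag{1}$$

An *entry* from $A$ to $B$ is a triple $(s,t,f)$ with $|A_s|=|B_t|$ and $f:A_s\to B_t$. By (1), $G$ acts on entries:
$$(s,t,f)\,h=(sh,th,f^h),\qquad f^h=u_{t,h}\,\varphi_h(f)\,u_{s,h}^{-1}.$$

Let $\mathcal R$ be the category whose objects are families and whose morphisms are $G$-invariant *sets* of entries. The identity is $\{(s,s,\mathrm{id})\}$, and composition is that of relations:
$$R'\circ R=\{(s,r,f'f): (s,t,f)\in R,\ (t,r,f')\in R'\text{ for some }t\}.$$
Nothing is summed, so infinite index sets cause no difficulty.

**Proposition 1.** $\mathcal R$ is a ribbon category.

*Proof. Tensor product.* Put $(A\otimes B)_{(s,t)}=A_s\otimes B_t$, with the diagonal action on indices and
$$u_{(s,t),h}=(u_{s,h}\otimes u_{t,h})(\varphi_h)_2^{-1}.$$
The unit family has one index, object $\mathbf 1$, and $u=(\varphi_h)_0^{-1}$. Both satisfy (1) because $\varphi_2$ and $\varphi_0$ are monoidal. The product is associative and unital because $\varphi_h$ is monoidal. Morphisms are tensored by tensoring all pairs of entries. This preserves invariance, since $(f\otimes f')^h=f^h\otimes f'^h$.

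*Duals.* Let $A^*$ have the same indices as $A$, with objects $A_s^*$ and
$$u^\vee_{s,h}=(u_{s,h}^{-1})^*\varphi_h^1(A_s).$$
Since $\varphi_h$ is pivotal, $f\mapsto f^h$ carries the four duality morphisms of $A_s$ to those of $A_{sh}$. This property for $\mathrm{ev}$ alone determines $u^\vee_{s,h}$, so $u^\vee$ satisfies (1).

Let $\mathrm{ev}_A$ consist of the entries $((s,s),\bullet,\mathrm{ev}_{A_s})$, where $\bullet$ is the index of the unit. Define the other three duality morphisms likewise. The pivotal axioms hold entry by entry, and $R^*=\{(t,s,f^*):(s,t,f)\in R\}$.

*Braiding.* Let $c_{A,B}$ consist of the entries
$$\big((s,t),(t,s\beta),c_{s,t}\big),\qquad \beta=|B_t|,\quad c_{s,t}=(1\otimes u_{s,\beta})\,\tau_{A_s,B_t}.$$
To see that this set is invariant, write $\tau'=\tau_{\varphi_hA_s,\varphi_hB_t}$. Use (B3), then (1) twice with $\beta h=h\beta'$, then naturality:
$$\begin{aligned}
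c_{s,t}^h\,(u_{s,h}\otimes u_{t,h})&=\big(u_{t,h}\otimes u_{s\beta,h}\,\varphi_h(u_{s,\beta})\,\varphi_2(h,\beta)^{-1}\varphi_2(\beta',h)\big)\tau'\\
&=\big(u_{t,h}\otimes u_{sh,\beta'}\,\varphi_{\beta'}(u_{s,h})\big)\tau'\\
&=c_{sh,th}\,(u_{s,h}\otimes u_{t,h}).
\end{aligned}$$
The morphism $c_{A,B}$ is invertible, being a bijection on indices with invertible entries.

For entries $(s,s',f)$ and $(t,t',g)$, naturality of $\tau$ gives $c_{s',t'}(f\otimes g)=(g\otimes f^\beta)c_{s,t}$. Since $\beta$ permutes the entries of any morphism, $c$ is natural. Axiom (B1) with (1), and axiom (B2), give the two hexagons:
$$c_{s,(t,t')}=(1\otimes c_{s\beta,t'})(c_{s,t}\otimes1),\qquad c_{(s,s'),t}=(c_{s,t}\otimes1)(1\otimes c_{s',t}).$$

*Twist.* The twist $\theta_A$ determined by $c$ has the entries $(s,s\alpha,u\theta_X)$, where $X=A_s$, $\alpha=|X|$ and $u=u_{s,\alpha}$. Put $X'=A_{s\alpha}$. By (1), $w=u_{s\alpha,\alpha^{-1}}\varphi_{\alpha^{-1}}(u)$. So (B4) and the naturality of $\theta$ and $\varphi^1$ give
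$$(u\theta_X)^*=\big(\varphi_{\alpha^{-1}}(u)\,w^{-1}\big)^*\varphi^1_{\alpha^{-1}}(X')\,\theta_{X'^*}=u^\vee_{s\alpha,\alpha^{-1}}\,\theta_{X'^*}.$$
This says that $\theta_A^*=\theta_{A^*}$. ∎

An object $X$ gives a family $[X]$ indexed by $G$, with $X_s=\varphi_sX$ and $u_{s,h}=\varphi_2(h,s)$. For convenience we replace $X_1$ by $X$ using $\varphi_0$, and each $\mathbf 1_s$ by $\mathbf 1$ using $(\varphi_s)_0$, conjugating the maps $u$ accordingly.

Then $[\mathbf 1]$ has the same objects and maps $u$ as the unit family. Braiding with the unit is the identity in any braided category. Hence every $c_{s,t}$ involving $[\mathbf 1]$ is an identity.

## 4. Graphs with bundles

A ribbon graph is an oriented surface made of coupons and directed *edges*, which are bands or annuli. In diagrams its front faces the reader. The *back* of an edge or coupon is its push-off to the other side. The *meridian* of an edge starts on its back and passes in front of it from left to right when the edge points down.

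A *$G$-graph* in an oriented 3-manifold is a ribbon graph $\Gamma$ with the following data.

- A left principal $G$-bundle $P$ on its complement, with a section $\xi_e$ over the back of each edge or coupon $e$.
- A colour $X\in\mathcal C$ for each edge $e$, such that transport around the meridian takes $\xi_e$ to $|X|\xi_e$.
- A morphism for each coupon $Q$, from the tensor product of its bottom legs to that of its top legs. Here a leg $e$ of colour $X$ has an *offset* $h$, defined by $\xi_e=h\xi_Q$. It contributes $X_h$ if it points down and $X_h^*$ if it points up.

Colour $\Gamma$ by $\mathcal R$ as follows. An edge of colour $X$ gets $[X]$. A coupon gets the $G$-orbit of the entry formed by its offsets and its morphism.

Let $T$ be a diagram of $\Gamma$. Cut the edges wherever they pass *over* a strand, and call the pieces *arcs*. A *state* labels the arcs by elements of $G$, subject to two rules.

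- When a strand passes from left to right over a downward arc of colour $Y$ and label $t$, its label changes from $s$ to $s|Y_t|$.
- At a coupon with offsets $h_1,\dots,h_n$, the labels are $h_1s,\dots,h_ns$ for some $s$.

A state turns $T$ into a planar diagram in $\mathcal C$. An arc displays $X_s$, a crossing (rotated so that both strands point down) becomes $c_{s,t}^{\pm1}$, and a coupon $f$ becomes $f^s$. Call the resulting morphism the *value* of the state. By the definition of composition and tensor product of relations, the evaluation of $T$ in $\mathcal R$ is
$$\mathcal R(T)=\{(\text{bottom labels},\ \text{top labels},\ \text{value})\text{ of all states of }T\}.\tag{2}$$

The bundle selects one state. Choose a section $\xi$ far behind the diagram and transport it straight forward. Label an arc of $e$ by the element $s$ with $\xi_e=s\xi$. The coupon rule holds by the definition of offsets. The crossing rule holds because the meridian of an arc displaying $Y_t$ takes $\xi$ to $t^{-1}|Y|t\,\xi=|Y_t|\xi$. Let $\langle T\rangle$ be the value of this *selected state*.

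**Proposition 2.** For a $G$-graph $\Gamma\subset S^3$, the scalar $F(\Gamma)=\langle T\rangle$ depends only on the isotopy class of $\Gamma$.

*Proof.* Changing $\xi$ multiplies all labels on the right by one element $h$. This changes the value $\lambda\in\Bbbk$ to $\lambda^h=\lambda$.

Let $T,T'$ be diagrams of isotopic $G$-graphs $\Gamma,\Gamma'$. We may assume that the isotopy is compactly supported inside the slab $\mathbb R^2\times(0,1)$, and use the same $\xi$ for both.

On every arc of $T$, insert an identity coupon with one extra leg, a band of colour $\mathbf 1$. Run this *probe* to the top of the slab, behind all of $\Gamma$. Restrict $P$, and extend the section of the arc over the new coupon and probe. This gives a $G$-graph with diagram $T^+$.

Passing over a probe changes no label, and probes pass over nothing but probes. So in any state of $T^+$, each probe carries the label of its arc to the top. Thus *a state of $T^+$ is determined by its top labels*. Let $\mathbf s$ be the top labels of the selected state. The probes display $\mathbf 1$ and their crossings and coupons are identities, so this state has value $\langle T\rangle$. By (2), the only entry of $\mathcal R(T^+)$ with top labels $\mathbf s$ is $(\bullet,\mathbf s,\langle T\rangle)$.

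Now let the isotopy carry the probes along. By general position, the result has a diagram $T'^+$ consisting of $T'$ with probes attached, possibly tangled. Its selected state has value $\langle T'\rangle$, for the same reason as before. Its top labels are still $\mathbf s$, because the isotopy fixes the top plane and the region far behind. By (2) and (RT),
$$(\bullet,\mathbf s,\langle T'\rangle)\in\mathcal R(T'^+)=\mathcal R(T^+).$$
Hence $\langle T'\rangle=\langle T\rangle$. ∎

Clearly $F$ is multiplicative on split unions.

A *box* is a cube in which $\Gamma$ is presented by a diagram with ends on the top and bottom, together with a section over the back face. That section selects a state, and so a value, in the box.

**Lemma 3 (local rule).** $F(\Gamma)$ is a linear function of the value in a box, and this function depends only on the data outside the box. Moreover, any crossingless labelled diagram with degree-preserving coupons and the same labelled ends can be substituted in the box. The resulting $G$-graph is unique up to isomorphism.

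*Proof.* For the first claim, isotope $\Gamma$ so that the box is standard and nothing lies in front of it or behind it.

For a crossingless diagram, a bundle consists of trivial bundles on the front and back halves of the box, glued along each region of the diagram by an element of $G$. The elements of adjacent regions must differ by the degree displayed on the edge between them. These conditions determine the bundle, and they are consistent because coupons preserve degree. The labels determine the sections on edges, and coupons take the section of the back face. ∎

**Lemma 4.** Let an annulus have colour $X$ and section $\xi_e$. Then $F$ is unchanged if we

- replace $(X,\xi_e)$ by $(X',h^{-1}\xi_e)$ with $X'\cong X_h$, or
- reverse its direction and replace $X$ by $X'\cong X^*$.

*Proof.* By Lemma 3, insert two mutually inverse coupons with a short band carrying the new data between them. Move one coupon around the annulus and cancel it against the other. ∎

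A 0-framed unknot has both a clockwise and an anticlockwise crossingless diagram. So left and right dimensions agree, and by semisimplicity so do left and right traces. Lemma 4, applied to this unknot, gives $d_X=d_{X_h}=d_{X^*}$.

**The Kirby colour.** Suppose a framed knot has trivial holonomy along its longitude. Choose a direction and a section, and let $\alpha$ be the holonomy of its meridian. Giving it the colour $\omega$ means summing over its colours $i\in I_\alpha$ with weights $d_i$. By Lemma 4 the result is independent of the choices, since $\varphi_h$ and duality induce dimension-preserving bijections on simples.

A bundle on $M_L$ has trivial holonomy along all longitudes of $L$, so $F(L_\omega)$ is defined.

*Comparison with [TV].* This is the number called $F(\ell,g,\omega_{\mathcal C})$ there. Indeed, transporting $\xi$ along a track $\gamma$ gives a label $s(\gamma)$, with $s(\beta\gamma)=s(\gamma)g(\beta)^{-1}$. By (1), the objects $X_{s(\gamma)}$ and the maps $u_{s(\gamma),g(\beta)^{-1}}^{-1}$ form a pre-colouring in their sense. For this pre-colouring, their inserted coupons are identities and their crossings are our $c_{s,t}^{\pm1}$.

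## 5. Proof of Theorem A

Each $d_j$ is invertible. Indeed, $\mathrm{coev}_j$ and $\widetilde{\mathrm{ev}}_j$ are bases of $\mathrm{Hom}(\mathbf 1,j\otimes j^*)$ and $\mathrm{Hom}(j\otimes j^*,\mathbf 1)$, and composition pairs these modules perfectly by semisimplicity. Hence for any homogeneous $U$,
$$\mathrm{id}_U=\sum_{j\in I_{|U|}}d_j\sum_a q_ap_a,\tag{3}$$
where $p_a:U\to j$ and $q_a:j\to U$ are any bases that are *dual* in the sense that $\mathrm{tr}(p_aq_b)=\delta_{ab}$.

A slide of an edge over an annulus $K$ takes place in a solid torus $N=A\times[-1,1]$. Here $A=A\times 0$ is a wider annulus with core $K$. The graph meets $N$ in $K$ and in a short piece $e\subset A$ of the edge, with both ends on one boundary circle of $A$. The slide replaces $e$ by the path $e'$ with the same ends that goes the other way around $A$.

Since $K$ is the core and $e'$ is boundary-parallel, $\pi_1(\partial N\setminus e')$ maps onto $\pi_1(N\setminus(K\cup e'))$. So the bundle outside $N$ has at most one extension to the new complement.

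**Lemma 5.** If $K$ has colour $\omega$, the data outside $N$ extend to the slid graph $\Gamma'$, with $K$ again coloured $\omega$, and $F(\Gamma')=F(\Gamma)$.

*Proof.* Let $e$ have colour $X$. Direct $K$ parallel to $e$, and say that it lies to the left of $e$; the other case is symmetric. Choose the section of $K$ so that it and $\xi_e$ come from a single section over $A\times[-1,0)$. All boxes below use this section, so all labels are $1$. Let $\alpha$ be the degree of $K$.

Apply (3) to the parallel strands $i\otimes X$:
$$F(\Gamma)=\sum_{i\in I_\alpha}\ \sum_{j\in I_{\alpha|X|}}d_id_j\sum_aF(\Gamma_{ija}).$$
In $\Gamma_{ija}$, the circle $K$ consists of a long $i$-band and a short $j$-band. They are joined by coupons $p_a:i\otimes X\to j$ and $q_a:j\to i\otimes X$.

Move the coupons apart around $A$, dragging their $X$-legs, until the $i$-band is short. With these legs bent, the coupons become $p_a':i\to j\otimes X^*$ and $q'_a:j\otimes X^*\to i$. They are still dual bases, because $\mathrm{tr}(q'_bp'_a)=\mathrm{tr}(p_aq_b)$.

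Now (3) for $U=j\otimes X^*$ performs the sum over $i$ and $a$. What remains is $e'$, together with $K$ coloured by $\sum_jd_j\,j$. Each step is a move of $G$-graphs supported in $N$, so the result is $F(\Gamma')$. ∎

*Proof of Theorem A.* By (K), it suffices to check each move, carrying the bundle along the induced homeomorphism. Isotopies are covered by Proposition 2.

The homeomorphism of a handle slide is the identity on the part of the link exterior outside $N$. So the new bundle is the one in Lemma 5, and $F(L_\omega)$ is unchanged. So are $\sigma(L)$ and $\#L$.

The meridian of a split $\pm1$-framed unknot is null-homotopic in $M$. Its colours therefore lie in $I_1$, and it multiplies $F$ by $\sum_{I_1}\nu_i^{\pm1}d_i^2=\Delta_\pm$. Thus it multiplies $\tau_{\mathcal C}$ by $\kappa^{\mp1}\mathcal D^{-1}\Delta_\pm$, which equals $1$ by (M). ∎

## 6. Proof of Theorem B

### Graphs in closed manifolds

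For a $G$-graph $\Gamma\subset M_L$, move $\Gamma$ off the surgery tori and put
$$Z(M_L,\Gamma)=\kappa^{-\sigma(L)}\mathcal D^{-\#L-1}F(\Gamma\cup L_\omega).$$
By general position, two such placements of $\Gamma$ differ by isotopies and slides over $L$. So Lemma 5 and the proof above show that $Z$ is an invariant. Extend it multiplicatively to disconnected manifolds. It obeys the local rule.

Suppose $M$ is obtained from $M'$ by surgery on a link $\Lambda$ disjoint from $\Gamma$. The definition gives
$$Z(M,\Gamma)=\kappa^{-m}\,\mathcal D^{-\#\Lambda}\,Z(M',\Gamma\cup\Lambda_\omega).\tag{4}$$
Here $m$ is the change in signature when $\Lambda$ is added to a surgery presentation of $M'$. It is the signature of the trace of the surgery, so it depends only on $(M',\Lambda)$.

**Lemma 6.** Let a 2-sphere $\mathbb S\subset M$ meet $\Gamma$ in parallel strands displaying $U$ in a box. Cut $M$ along $\mathbb S$ and cap it with two balls. End the strands there in coupons $p_a:U\to\mathbf 1$ and $q_a:\mathbf 1\to U$ running over dual bases. Call the result $(M_{\mathbb S},\Gamma_a)$. Then
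$$Z(M,\Gamma)=\mathcal D\sum_aZ(M_{\mathbb S},\Gamma_a).$$

*Proof.* The loop around all the strands bounds a disc in $\mathbb S\setminus\Gamma$, so $|U|=1$. Apply (3). In each term, a single band of colour $j\in I_1$ crosses $\mathbb S$. Let $z$ be the invariant of that term.

Encircle the band by a loop in $\mathbb S$ of colour $i\in I_1$, with matching section. By the local rule, evaluated in $\mathcal C_1$, this multiplies $z$ by $S_{ji}/d_j$. Pulling the loop off around the other side of $\mathbb S$ shows that it multiplies $z$ by $d_i=S_{\mathbf 1i}$. So $z(S_{ji}-d_jS_{\mathbf 1i})=0$ for all $i$. Since $S$ is invertible, $z=0$ unless $j=\mathbf 1$. In that case we erase the band.

It remains to treat a sphere disjoint from the graph. If it separates, a split surgery presentation gives the factor $\mathcal D$. Otherwise $M=M_{\mathbb S}\#(S^1\times S^2)$, with the graph in the first summand. So we need $Z(S^1\times S^2)=1$ for every holonomy $\alpha$, that is, $\sum_{I_\alpha}d_j^2=\mathcal D^2$.

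Take $X\in I_\alpha$ and slide a small $X$-coloured circle over a 0-framed $\omega$-unknot of degree $1$. The unknot acquires degree $\alpha$, so $d_X\mathcal D^2=d_X\sum_{I_\alpha}d_j^2$. Cancel $d_X$. ∎

### State spaces

A $G$-surface is a closed oriented surface with a $G$-bundle, trivialized at one point of each component. A $G$-cobordism carries a bundle extending those on its boundary.

Identify each connected surface $\Sigma$, of genus $n$, with the boundary of a handlebody $H$. Take as spine of $H$ a planar ribbon graph with one coupon and $n$ bands. The $k$-th band runs from top leg $2k-1$ to top leg $2k$. The complement of the spine is a collar of $\Sigma$, so the bundle extends uniquely to it.

Choose a section at the coupon, and give each band the section with offset $1$ at its even leg. Let $\alpha_k$ be the offset of the $k$-th band at its odd leg, and let $\beta_k$ be the holonomy of its meridian. These are the holonomies of standard generators of $\pi_1\Sigma$. For $J=(J_k)\in\prod_kI_{\beta_k}$, put
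$$U_J=\bigotimes_{k=1}^n\big((\varphi_{\alpha_k}J_k)^*\otimes J_k\big),\qquad d_J=\prod_kd_{J_k},\qquad V(\Sigma)=\bigoplus_J\mathrm{Hom}(\mathbf 1,U_J).$$
This is the module described in [TV, §13.3].

A morphism $q:\mathbf 1\to U_J$ colours the spine and gives a handlebody with $G$-graph, $H(q)$. Reflect in a horizontal plane and reverse the directions of the bands. Then $p:U_J\to\mathbf 1$ similarly gives $\bar H(p)$. Fix dual bases $p_{Ja}$ and $q_{Ja}$.

For a $G$-cobordism $M$ with target $\Sigma$ and a basis vector $q$ of its source, put
$$V(M)\,q=\sum_{J,a}\mathcal D^{1-n}d_J\;Z\big(\bar H(p_{Ja})\circ M\circ H(q)\big)\;q_{Ja}.$$
For disconnected or empty surfaces, use tensor products of the modules, disjoint unions of the handlebodies, and products of the weights $\mathcal D^{1-n}d_J$. Then $V$ respects disjoint unions and permutations of components, and $V(M)=\tau_{\mathcal C}(M)$ for closed $M$. It remains to check composition and identities.

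### Composition

Form $\bar H\#H$ by deleting balls around the two coupons and gluing by the reflection. The bands join into $n$ annuli $\Lambda$.

Surgery on $\Lambda$ gives the cylinder on $\Sigma$. To see this, note that the exterior of $\Lambda$ consists of two collars of $\Sigma$ glued along a $2n$-holed sphere. The surgery tori have the form annulus $\times$ interval, and they complete the gluing along the remaining $n$ annuli. Their meridians are doubled arcs, which give the framing of $\Lambda$. The bundle on the cylinder is symmetric under the reflection, so the chosen sections double to sections on $\Lambda$.

Now take a closed manifold with $G$-graph, containing $\Sigma$ away from the graph. Apply (4) to $\Lambda$ in a collar of $\Sigma$. Then apply Lemma 6 to the connected-sum sphere, where the strands display $U_J$. We get
$$Z=\kappa^{-m}\sum_{J,a}\mathcal D^{1-n}d_J\;Z\big(\text{cut along }\Sigma\text{ and capped by }\bar H(p_{Ja}),\,H(q_{Ja})\big).$$
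Apply this to each component of the middle surface of $\bar H(p)\circ M_2\circ M_1\circ H(q)$. The result is
$$V(M_2\circ M_1)=\kappa^{-m}\,V(M_2)V(M_1),$$
where the total exponent $m$ depends only on the underlying cobordisms.

### Identities

Let $q:\mathbf 1\to U_J$ and $p:U_{J'}\to\mathbf 1$. The double $\bar H(p)\circ H(q)$ contains $n$ spheres, the doubles of the meridian discs. The $k$-th sphere meets only the $k$-th band and its mirror image. These have opposite directions and, by symmetry, matching sections.

Apply Lemma 6 to this sphere. The result is zero unless $J_k=J'_k$. In that case the dual bases are an evaluation and $d_{J_k}^{-1}$ times a coevaluation, which join the band to its mirror image on both sides of the cut.

After all $n$ cuts we have $S^3$, containing $q$ and $p$ joined by $2n$ parallel bands. Its invariant is $\mathcal D^{-1}pq$. Hence
$$Z\big(\bar H(p)\circ H(q)\big)=\delta_{JJ'}\,\mathcal D^{n-1}d_J^{-1}\,pq,$$
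and $V(\Sigma\times[0,1])=\mathrm{id}$. This proves Theorem B. ∎

**Remarks on the anomaly.** The integer $m$ is the signature of the 4-manifold obtained by gluing the cylinders on the capped-off $M_1$ and $M_2$ along the middle handlebodies. By Wall's theorem [Wa], it is the Maslov index that occurs for $G=1$. So the usual rescaling by Lagrangians and weights [Tu94, Ch. IV], which involves only the underlying manifolds, makes $V$ a genuine functor.

In [TV] the anomaly is described as a power of $\Delta_+/\Delta_-=\kappa^2$. Odd powers of $\kappa$ are needed, already for $G=1$. For complex vector spaces with $\mathcal D=-1$, the torus has a state space of rank one, while the mapping tori of a Dehn twist and of its square both have invariant $-1$.
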